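\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Euler scheme for density dependent diffusion]{A sharp threshold for the Euler scheme of SDEs with density dependent diffusion}
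\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: density dependent SDE, Euler scheme, stability threshold, heat kernel}}

\begin{abstract}
We study the Euler scheme for SDEs whose drift and diffusion matrix $a$ depend on the value $u$ of the density of the solution. Its convergence is governed by a constant that depends neither on the step size nor on the dimension, the root $\theta_*=3.5911\ldots$ of $\theta\log\theta=\theta+1$. If $-a<u\,\partial_ua<\theta_*a$, the densities converge uniformly with an explicit rate, even for a drift that is only measurable in space. Above the threshold this fails for smooth data. Moreover, after multiplication of $a$ by a generic radial H\"older function, the scheme does not converge in law, although the SDE is uniformly elliptic and well posed. Smoothing the density at the scale of one step restores convergence in the whole parabolic range.
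\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$. This paper is about the time discretization of the density dependent SDE
\begin{equation}\label{SDE}
\dif X_t=b(t,X_t,\rho_t(X_t))\,\dif t+\sqrt{2a(t,X_t,\rho_t(X_t))}\,\dif W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $\rho_t$ is the density of $X_t$, and $\rho_0$ is given. The Borel functions $b$ and $a$ on $[0,T]\times\R^d\times\R_+$ take values in $\R^d$ and in the positive definite symmetric matrices. The densities solve, in the sense of distributions, the nonlinear Fokker--Planck equation
\begin{equation}\label{FPE}
\p_t\rho=\p_i\p_j\big(a_{ij}(t,x,\rho)\rho\big)-\dv\big(b(t,x,\rho)\rho\big),
\end{equation}
which is parabolic when $a+u\p_ua>0$.

\begin{definition}
A weak solution of \eqref{SDE} is a pair $(X,W)$ on a filtered probability space such that $W$ is a Brownian motion of the filtration, $X$ is continuous and adapted, each $X_t$ has a density $\rho_t$, and the integral form of \eqref{SDE} holds almost surely.
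\end{definition}

Let $g_p$ be the centered Gaussian density with covariance matrix $2p$; a scalar $p$ stands for $pI$. For $N\in\mathbb N$ put $h=T/N$ and $t_k=kh$. Fix $\lambda\ge0$ and let $Su=g_{\lambda h}*u$, with $Su=u$ if $\lambda=0$. For a bounded function $u\ge0$ write
\[
a_k[u](x)=a(t_k,x,Su(x)),\qquad b_k[u](x)=b(t_k,x,Su(x)).
\]
The Euler scheme starts from $X^N_0\sim\rho_0$, and for $t\in[t_k,t_{k+1}]$ it is given by
\begin{equation}\label{Euler}
X^N_t=X^N_{t_k}+(t-t_k)\,b_k[\rho^N_k](X^N_{t_k})+\sqrt{2a_k[\rho^N_k](X^N_{t_k})}\,(W_t-W_{t_k}),
\end{equation}
where $\rho^N_k$ is the density of $X^N_{t_k}$. Thus $\rho^N_0=\rho_0$ and $\rho^N_{k+1}=\cE_k\rho^N_k$, with
\begin{equation}\label{step}
\cE_ku(y)=\int_{\R^d}u(x)\,g_{ha_k[u](x)}\big(y-x-hb_k[u](x)\big)\,\dif x.
\end{equation}
The main case is the plain scheme, $\lambda=0$. Hao, R\"ockner and Zhang \cite{HRZ} used it to construct solutions when $a=I$. We ask whether it still converges when the diffusion matrix depends on the density.

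A von Neumann computation suggests the answer. Let $\lambda=0$, $b=0$ and $a=a_0(u)I$. Linearized at a constant $u$, the map \eqref{step} multiplies $\e^{\mathrm i\xi\cdot x}$ by
\begin{equation}\label{vN}
\e^{-s}(1-\theta(u)s),\qquad\text{where } s=ha_0(u)|\xi|^2,\quad \theta(u)=\frac{ua_0'(u)}{a_0(u)}.
\end{equation}
However small $h$ is, $s$ takes all positive values. The factor stays in $(-1,1)$ exactly when $-1\le\theta(u)<\theta_*$, where
\begin{equation}\label{theta}
\theta_*:=\min_{s>0}\frac{1+\e^s}{s}=3.5911\ldots
\end{equation}
is the root of $\theta\log\theta=\theta+1$.

Fix $\alpha\in(0,1)$. Let $C^\alpha$ be the space of bounded functions on $[0,T]\times\R^d$ that are $\alpha$-H\"older continuous in $x$ and $\frac\alpha2$-H\"older continuous in $t$. We use the following assumption, which asks for no regularity of $b$ in $x$.

\medskip
\noindent{\bf (H)} For each $R>0$ there is $\kappa\ge1$ such that, for all $u,u'\in[0,R]$, we have $a\ge\kappa^{-1}I$, $|a|+|\p_ua|+|b|\le\kappa$, and
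\begin{align*}
|f(t,x,u)-f(t',x',u')|&\le\kappa\big(|t-t'|^{\frac\alpha2}+|x-x'|^\alpha+|u-u'|\big),\qquad f=a,\ \p_ua,\\
|b(t,x,u)-b(t',x,u')|&\le\kappa\big(|t-t'|^{\frac\alpha2}+|u-u'|\big).
\end{align*}

\begin{theorem}[Convergence]\label{T1}
Assume {\bf (H)} and let $X$ be a weak solution of \eqref{SDE} with $\rho\in C^\alpha$. Suppose that for some $\delta>0$ and all $(t,x)$,
\begin{equation}\label{S}
-a+\delta I\le u\,\p_ua\le\theta_*a+(2\lambda-\delta)I\qquad\text{at }(t,x,u)=(t,x,\rho_t(x)).
\end{equation}
Then there is $C>0$ such that for all large $N$,
\begin{equation}\label{rate}
\max_{0\le k\le N}\|\rho^N_k-\rho_{t_k}\|_\infty\le CN^{-\alpha/2}\log N.
\end{equation}
Moreover, the law of $X^N_T$ converges to that of $X_T$ in total variation, and $X^N\to X$ in law on $C([0,T];\R^d)$.
\end{theorem}

The lower bound in \eqref{S} is parabolicity. The upper bound has no counterpart in the equation, and the next theorem shows that it cannot be improved for the plain scheme. Let $\mathscr C^\alpha$ be the set of functions $c$ with $\inf c>0$ that belong to the closure in $C^\alpha$ of the $C_b^\infty$ functions which are radial in $x$. It is an open subset of a Banach space, hence a Baire space.

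\begin{theorem}[Divergence]\label{T2}
Let $d\ge1$, $\lambda=0$ and $b=0$. Let $a_0\in C^\infty([0,\infty))$ be such that $\beta(u):=ua_0(u)$ satisfies $\kappa^{-1}\le\beta'\le\kappa$. Assume that $\theta(\bar u)>\theta_*$ for some $\bar u>0$.
\begin{enumerate}[\rm(i)]
\item Let $a=a_0(u)I$. There is a probability density $\rho_0\in C_c^\infty(\R^d)$ for which $\rho\in C_b^\infty$ and
\[
\limsup_{N\to\infty}\max_{0\le k\le N}\|\rho^N_k-\rho_{t_k}\|_\infty>0.
\]
\item Let $\rho_0\in C_c^\infty(\R^d)$ be any radial probability density with $\max\rho_0\ge\bar u$, and let $a=c(t,x)a_0(u)I$. For all $c$ in a dense $G_\delta$ subset of $\mathscr C^\alpha$, equation \eqref{SDE} has a weak solution, unique in law, with $\rho\in C^\alpha$, and
\begin{equation}\label{var}
\liminf_{N\to\infty}\E|X^N_T|^2\le\E|X_T|^2<\limsup_{N\to\infty}\E|X^N_T|^2.
\end{equation}
In particular, $X^N_T$ does not converge in law.
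\end{enumerate}
\end{theorem}

\begin{remark}
In both parts of Theorem \ref{T2}, all hypotheses of Theorem \ref{T1} hold except the upper bound in \eqref{S}. The factor $c$ can be taken arbitrarily close to $1$, and it does not change the ratio $\theta$. For example, take $\p_t\rho=\Delta(\rho+\rho^m)$, with the nonlinearity truncated at large densities. The plain scheme converges for $m=2,3,4$. For $m=5$ the threshold is crossed when the density exceeds about $1.73$.

Some questions are left open. We do not treat the case $\max\theta=\theta_*$, and we do not know whether convergence in law fails for $c\equiv1$. Unlike \cite{HRZ}, we need a H\"older continuous initial density.
\end{remark}

For coefficients that are differentiable in $x$, the solution required in Theorem \ref{T1} exists, and a suitable $\lambda$ always gives a convergent scheme.

\begin{corollary}
Assume {\bf (H)}. Assume also that $\nabla_xa$ exists and is continuous in $(x,u)$, and that for some $\kappa$ and all $(t,x,u)$,
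\[
|\nabla_xa|+|b|\le\kappa,\qquad \kappa^{-1}I\le a+u\p_ua\le\kappa I.
\]
Let $\rho_0$ be a bounded $\alpha$-H\"older continuous probability density. Then \eqref{SDE} has a weak solution with $\rho\in C^\gamma$ for some $\gamma\in(0,\alpha]$. The conclusions of Theorem \ref{T1} hold, with $\gamma$ in place of $\alpha$, for every $\lambda\ge\kappa/2$. They hold for every $\lambda\ge0$ if $u\p_ua\le\theta a$ with a constant $\theta<\theta_*$.
\end{corollary}

\begin{proof}
Put $F_i=\sum_j\p_{x_j}a_{ij}-b_i$. Given a continuous $\bar v\ge0$, let $v$ be the weak solution of
\[
\p_tv=\dv\big((a+u\p_ua)(t,x,\bar v)\nabla v+F(t,x,\bar v)v\big),\qquad v_0=\rho_0.
\]
Each $v_t$ is a probability density. Aronson's Gaussian bounds \cite{Ar} and the De Giorgi--Nash estimate \cite[Chapter III, \S10]{LSU} give $\|v\|_{C^\gamma}\le C$, with $\gamma$ and $C$ independent of $\bar v$. So $\bar v\mapsto v$ preserves the convex set $\{\bar v\ge0,\ \|\bar v\|_{C^\gamma}\le C\}$, which is compact for locally uniform convergence. The map is continuous by the energy estimate and the uniqueness of weak solutions. It therefore has a fixed point, which solves \eqref{FPE}. By the superposition principle \cite[Theorem 2.5]{Tr}, a weakly continuous probability solution of a linear Fokker--Planck equation with bounded coefficients is the family of marginals of a solution of the corresponding SDE. This gives $X$, and \eqref{S} holds in both cases.
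\end{proof}

Equations of the form \eqref{SDE} were solved by Barbu and R\"ockner \cite{BR1} through \eqref{FPE}; for uniqueness see \cite{BR2,BLR}. The approach of \cite{HRZ} by the Euler scheme has been extended to stable noise \cite{WH} and to graphon systems \cite{GPR}, and rates of convergence were obtained in \cite{SH,Le}. In these works on the Euler scheme the noise does not depend on the pointwise value of the density. For such diffusion coefficients, Jourdain and M\'el\'eard \cite{JM} proved convergence of mollified particle systems in continuous time; see also \cite{CDHJ,BC}. Mollified Euler schemes have been used in simulations \cite{BCR}, and a different, monotone scheme for $\p_t\rho=\Delta\beta(\rho)$ goes back to \cite{BBR}. We know of no earlier convergence or divergence theorem for \eqref{Euler} with $a$ depending on $u$. The divergence found in \cite{HJK} is of another kind, since it comes from superlinear growth. Here the coefficients are bounded, elliptic and continuous, and such coefficients always give convergence in law when they do not depend on the density.

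The map \eqref{step} is in general not order preserving, and its diffusion coefficient inherits every oscillation of the density at scale $\sqrt h$. We therefore estimate the signed kernel of the linearized scheme in place of the transition density. This follows Strang's principle \cite{St} that linear stability controls a nonlinear scheme, with kernel bounds of the type proved in \cite{Wi} and a parametrix argument as in \cite{KM}.

Linear instability alone does not imply \eqref{var}. One needs oscillations that persist for $N$ steps, and the oscillating states may themselves be unstable. We find such states by bifurcation \cite{CR} and insert them into the diffusion coefficient of a \emph{linear} Euler scheme. That scheme is stable, and a two-scale expansion \cite{BLP} shows that its density reproduces the prescribed oscillation up to $O(\sqrt h)$. A small change of $c$ then makes it an exact solution of the nonlinear scheme.

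Section 2 contains the kernel estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Constants $c_0$, $C$ and those implicit in $\lesssim$ and $O(\cdot)$ may change from line to line and never depend on $N$. We write $\langle f,\phi\rangle=\int f\phi\,\dif x$ and $p:p'=\sum p_{ij}p'_{ij}$.

\section{Heat kernel of the linearized scheme}

Fix $\lambda\ge0$, $\delta>0$ and $\kappa\ge1$. In this section $\sA,\sB$ are symmetric matrices with
\begin{equation}\label{AB}
\kappa^{-1}I\le\sA\le\kappa I,\qquad -\sA+\delta I\le\sB\le\theta_*\sA+(2\lambda-\delta)I.
\end{equation}
These pairs form a compact set, and all constants are uniform over it. Put
\[
m(\xi)=\e^{-\sA\xi\cdot\xi}\big(1-(\sB\xi\cdot\xi)\,\e^{-\lambda\xi\cdot\xi}\big),\qquad
\ell_j(z)=(2\pi)^{-d}\int_{\R^d}\e^{\mathrm iz\cdot\xi}m(\xi)^j\,\dif\xi .
\]

\begin{lemma}\label{L21}
There is $c_0>0$ such that for each $n\ge0$, uniformly in $j\ge1$ and $z\in\R^d$,
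\[
|\nabla^n\ell_j(z)|\lesssim j^{-\frac{d+n}2}\e^{-c_0|z|/\sqrt j}.
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$ be real, and put $s=\sA\xi\cdot\xi$, $q=\sB\xi\cdot\xi$ and $r=\lambda|\xi|^2$. Since $q>-s$, we have $1-q\e^{-r}<1+s<\e^s$. By \eqref{theta},
\[
q<\theta_*s+2r\le(1+\e^s)(1+r)\le(1+\e^s)\e^r,
\]
so $1-q\e^{-r}>-\e^s$. Hence $|m(\xi)|<1$.

The function $m$ is entire. We claim that for some $r_0>0$,
\begin{equation}\label{cplx}
|m(\xi+\mathrm i\eta)|\le\exp(-c_0|\xi|^2+C|\eta|^2),\qquad \xi\in\R^d,\ |\eta|\le r_0 .
\end{equation}
For small $\xi$ this follows from $\log m(\zeta)=-(\sA+\sB)\zeta\cdot\zeta+O(|\zeta|^4)$ and $\sA+\sB\ge\delta I$. For large $\xi$ it follows from the Gaussian factor in $m$. On the remaining compact annulus it follows from $|m|<1$ and continuity, after decreasing $r_0$ and $c_0$.

Now shift the contour in $\nabla^n\ell_j(z)$ by $\mathrm i\eta$, where $\eta$ has length $r_0/\sqrt j$ and the direction of $z$. By \eqref{cplx},
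\[
|\nabla^n\ell_j(z)|\lesssim\e^{-r_0|z|/\sqrt j}\int_{\R^d}(|\xi|+j^{-1/2})^n\e^{-c_0j|\xi|^2}\dif\xi ,
\]
which is the assertion.
\end{proof}

Call a pair $(p,q)$ admissible if $\kappa^{-1}I\le p\le\kappa I$ and $q\in\R^d$, $|q|\le\kappa$. For $0<s\le h$ let
\[
P^s_{p,q}\phi(x)=\int_{\R^d}g_{sp}(z)\,\phi(x+sq+z)\,\dif z,\qquad P_{p,q}=P^h_{p,q}.
\]
Spatial derivatives of these functions are always taken with $(p,q)$ fixed. Along a segment $(p_\sigma,q_\sigma)$ of admissible pairs,
\begin{equation}\label{deriv}
\frac{\dif}{\dif\sigma}P_{p_\sigma,q_\sigma}\phi=h\big(\dot p:\nabla^2+\dot q\cdot\nabla\big)P_{p_\sigma,q_\sigma}\phi .
\end{equation}
The linearized scheme with frozen coefficients is
\begin{equation}\label{L}
L\phi=P_{\sA,0}\phi+hS\big(\sB:\nabla^2P_{\sA,0}\phi\big),
\end{equation}
and its symbol is $m(\sqrt h\xi)$. Fix $y\in\R^d$. Let $\phi_0=\delta_y$ and, for $j\ge1$,
\[
\phi_j=L^j\delta_y=h^{-d/2}\ell_j\big((\cdot-y)/\sqrt h\big).
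\]

\begin{lemma}\label{L22}
Let $j\ge0$, $\tau=(j+1)h$ and $\Phi(x)=\tau^{-d/2}\e^{-c_0|x-y|/\sqrt\tau}$. For admissible pairs and each $n\ge0$,
\begin{align}
|\nabla^nP_{p,q}\phi_j|&\lesssim\tau^{-\frac n2}\Phi,\label{K1}\\
|\nabla^n(P_{p,q}-P_{p',q'})\phi_j|&\lesssim h\tau^{-\frac n2}\Big(\frac{|p-p'|}{\tau}+\frac{|q-q'|}{\sqrt\tau}\Big)\Phi.\label{K2}
\end{align}
If $j\ge1$, then also
\begin{equation}\label{K3}
|\nabla^n\phi_j|\lesssim\tau^{-\frac n2}\Phi,\qquad |P^s_{p,q}\nabla\phi_j-\nabla\phi_j|\lesssim\sqrt h\,\tau^{-1}\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{K3} is Lemma \ref{L21}. Since $\Phi(x+z)\le\e^{c_0|z|/\sqrt h}\Phi(x)$, it implies \eqref{K1} for $j\ge1$. With the mean value formula it also implies the second bound in \eqref{K3}. For $j=0$ we have $P_{p,q}\phi_0(x)=g_{hp}(y-x-hq)$, so \eqref{K1} is a Gaussian estimate. Finally, \eqref{K2} follows from \eqref{deriv} and \eqref{K1}.
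\end{proof}

\section{Proof of Theorem \ref{T1}}

Take $\kappa$ from {\bf (H)} with $R=\|\rho\|_\infty+1$. Let
\[
e_k=\rho^N_k-\rho_{t_k},\qquad E_k=\|e_k\|_\infty .
\]
Fix $1\le n\le N$ and $y\in\R^d$, and freeze the coefficients at $(t_n,y)$:
\[
\sA=a(t_n,y,\rho_{t_n}(y)),\qquad \sB=\rho_{t_n}(y)\,\p_ua(t_n,y,\rho_{t_n}(y)).
\]
By \eqref{S}, condition \eqref{AB} holds. In the next two lemmas $k<n$, $j=n-k-1$, $\tau=t_n-t_k$ and $r=\rho_{t_k}$. By \eqref{step},
\begin{equation}\label{dual}
\langle\cE_ku,\phi\rangle=\int_{\R^d}u(x)\,\big(P_{a_k[u](x),\,b_k[u](x)}\phi\big)(x)\,\dif x.
\end{equation}

\begin{lemma}[Linearization]\label{L31}
If $E_k\le1$, then
\[
\big|\langle\cE_k\rho^N_k-\cE_kr,\phi_j\rangle-\langle e_k,\phi_{j+1}\rangle\big|\lesssim h\tau^{\frac\alpha2-1}E_k+\frac{E_k^2}{n-k}.
\]
\end{lemma}

\begin{proof}
Let $p_\sigma(x)=(1-\sigma)a_k[r](x)+\sigma a_k[\rho^N_k](x)$ for $\sigma\in[0,1]$, and define $q_\sigma$ in the same way from $b_k$. These pairs are admissible. Put
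\[
D(x)=|x-y|^\alpha+\tau^{\alpha/2}+E_k .
\]
By {\bf (H)}, $\rho\in C^\alpha$ and $\|Sr-r\|_\infty\lesssim h^{\alpha/2}$,
\begin{equation}\label{coef}
|p_\sigma-\sA|\lesssim D,\qquad |q_1-q_0|\lesssim E_k,\qquad |r(p_1-p_0)-\sB\,Se_k|\lesssim DE_k .
\end{equation}
For the last bound we used $p_1-p_0=Se_k\int_0^1\p_ua(t_k,\cdot,Sr+\sigma Se_k)\,\dif\sigma$. By \eqref{dual} and \eqref{deriv},
\begin{align*}
\langle\cE_k\rho^N_k-\cE_kr,\phi_j\rangle={}&\int e_k\,P_{p_1,q_1}\phi_j\,\dif x\\
&+h\int_0^1\!\!\int r\,\big((p_1-p_0):\nabla^2+(q_1-q_0)\cdot\nabla\big)P_{p_\sigma,q_\sigma}\phi_j\,\dif x\,\dif\sigma .
\end{align*}
We drop the term containing $q_1-q_0$, replace $r(p_1-p_0)$ by $\sB\,Se_k$, and replace each $P_{p_\sigma,q_\sigma}$ by $P_{\sA,0}$. By \eqref{K1}, \eqref{K2}, \eqref{coef} and $h\le\tau$, the total error is at most
\[
ChE_k\int\Big(\frac D\tau+\frac1{\sqrt\tau}\Big)\Phi\,\dif x\lesssim hE_k\Big(\tau^{\frac\alpha2-1}+\frac{E_k}\tau\Big).
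\]
Since $S$ is symmetric, what remains is $\langle e_k,L\phi_j\rangle=\langle e_k,\phi_{j+1}\rangle$.
\end{proof}

\begin{lemma}[Consistency]\label{L32}
We have $|\langle\cE_kr-\rho_{t_{k+1}},\phi_j\rangle|\lesssim h^{\alpha/2}/(n-k)$.
\end{lemma}

\begin{proof}
Write $p=a_k[r]$ and $q=b_k[r]$. The function $p$ is $\alpha$-H\"older continuous and $q$ is bounded. For $0<s\le h$ let
\[
K^sf(x')=\int f(x)\,g_{sp(x)}(x'-x-sq(x))\,\dif x .
\]
We have
\[
|g_{sp(x)}(x'-x-sq(x))-g_{sp(x')}(x'-x)|\lesssim(|x-x'|^\alpha+\sqrt s)\,g_{Cs}(x'-x).
\]
Hence, for every bounded $\alpha$-H\"older function $f$,
\begin{equation}\label{Ks}
\|K^sf-f\|_\infty\lesssim s^{\alpha/2}\|f\|_{C^\alpha}.
\end{equation}
Since $\cE_kr=K^hr$ and $\rho\in C^\alpha$, this proves the lemma for $j=0$.

Let $j\ge1$ and $\phi=\phi_j$. Differentiating $P^s_{p,q}\phi$ in $s$ gives
\[
\langle\cE_kr-r,\phi\rangle=\int_0^h\Big(\int K^s(rp):\nabla^2\phi\,\dif x+\int rq\cdot P^s_{p,q}\nabla\phi\,\dif x\Big)\dif s.
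\]
We apply \eqref{Ks} to the first term and \eqref{K3} to both, and obtain
\[
\langle\cE_kr-r,\phi\rangle=h\int r\,(p:\nabla^2\phi+q\cdot\nabla\phi)\,\dif x+O(h^{1+\alpha/2}/\tau).
\]
For $t\in[t_k,t_{k+1}]$, the functions $\rho_ta(t,\cdot,\rho_t)$ and $\rho_tb(t,\cdot,\rho_t)$ are uniformly within $Ch^{\alpha/2}$ of $rp$ and $rq$. By \eqref{FPE} and \eqref{K3}, the same expansion therefore holds for $\langle\rho_{t_{k+1}}-r,\phi\rangle$. Subtracting the two completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $e_0=0$,
\[
e_n(y)=\sum_{k=0}^{n-1}\big(\langle e_{k+1},\phi_{n-k-1}\rangle-\langle e_k,\phi_{n-k}\rangle\big).
\]
Let $N\ge3$, so that $\sum_{k<n}(n-k)^{-1}\le2\log N$. If $E_k\le1$ for all $k<n$, Lemmas \ref{L31} and \ref{L32} give a constant $C_0$, independent of $n$ and $y$, such that
\begin{equation}\label{Gr}
E_n\le C_0\sum_{k<n}h(t_n-t_k)^{\frac\alpha2-1}E_k+C_0\sum_{k<n}\frac{E_k^2}{n-k}+C_0h^{\alpha/2}\log N .
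\end{equation}
Choose $\Lambda$ with $C_0\int_0^\infty\tau^{\alpha/2-1}\e^{-\Lambda\tau}\dif\tau\le\frac14$, and put $\epsilon_N=2C_0h^{\alpha/2}\log N$. For large $N$,
\[
\epsilon_N\e^{\Lambda T}\le\min\{1,(8C_0\log N)^{-1}\}.
\]
If $E_k\le\epsilon_N\e^{\Lambda t_k}$ for all $k<n$, then the three terms in \eqref{Gr} are bounded by $\frac14$, $\frac14$ and $\frac12$ times $\epsilon_N\e^{\Lambda t_n}$. By induction, \eqref{rate} holds. Convergence in total variation follows from Scheff\'e's lemma.

Put $\tilde a(t,x)=a(t,x,\rho_t(x))$ and $\tilde b(t,x)=b(t,x,\rho_t(x))$. By \eqref{rate}, $a_k[\rho^N_k]-\tilde a(t,\cdot)$ and $b_k[\rho^N_k]-\tilde b(t,\cdot)$ tend to zero uniformly in $k$, $x$ and $t\in[t_k,t_{k+1}]$. In particular, the laws of $X^N$ are tight, and every limit point has marginals $\rho_t$. These marginals and the $\rho^N_k$ are uniformly bounded. So in the martingale problem tested with a function in $C_c^\infty$, we can replace $\tilde b$ by a bounded continuous function close to it in $L^1_{\rm loc}$, with an error that is small uniformly in $N$. Hence every limit point solves the martingale problem for $(\tilde a,\tilde b)$, as does $X$. This problem is well posed, because the coefficients are bounded and $\tilde a$ is uniformly elliptic and uniformly continuous \cite[Theorem 7.2.1]{SV}. Thus $X^N\to X$ in law.
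\end{proof}

\section{Proof of Theorem \ref{T2}}

From now on $\lambda=0$ and $b=0$. Note that $\kappa^{-1}\le a_0\le\kappa$ and $|ua_0'|=|\beta'-a_0|\le\kappa$. Write $\cE^c_k$ for the map \eqref{step} with $a=ca_0I$. Differentiating $ug_{hca_0(u)}$ in $u$ and $c$ gives
\begin{equation}\label{Lip}
|\cE^c_ku-\cE^{c'}_kv|\le Cg_{Ch}*\big(|u-v|+\|c-c'\|_\infty v\big),
\end{equation}
where $C$ depends only on $d$, $\kappa$ and positive upper and lower bounds for $c,c'$.

For $s>0$ and a positive $2\pi$-periodic function $U$ of one variable, let
\[
\cT_sU(\vartheta)=\int_\R g_{sa_0(U(\vartheta'))}(\vartheta-\vartheta')\,U(\vartheta')\,\dif\vartheta' .
\]
This is one step of the scheme with $c=1$, applied to $x\mapsto U(\sqrt{s/h}\,x_1)$. The map $(s,U)\mapsto\cT_sU$ is smooth from positive continuous functions to $C^n$ functions, for every $n$. It fixes constants and preserves means and evenness. Its derivative at a constant $u$ multiplies $\e^{\mathrm in\vartheta}$ by $m_u(n^2s)$, where
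\[
m_u(s)=\e^{-sa_0(u)}\big(1-\theta(u)\,sa_0(u)\big).
\]
If $\theta(u)>\theta_*$, then $m_u$ decreases from $1$ to a minimum below $-1$, and then increases to $0$ with positive derivative.

Extend $\beta$ smoothly to $\R$ with $\beta'$ bounded above and below by positive constants. We use the following classical fact \cite[Chapter V, \S8]{LSU}. Let $\Theta(t,x,u)$ be smooth, with $\Theta(t,x,0)=0$ and $C^{-1}\le\p_u\Theta\le C$, and suppose that it agrees with $c(t,x)\beta(u)$, where $c\in C_b^\infty$, outside a compact set. Then $\p_t\rho=\Delta\Theta(t,x,\rho)$ has a solution in $C_b^\infty$ for every $\rho_0\in C_c^\infty$.

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(i)}]
Choose $s$ at the minimum of $m_{\bar u}$, and write $m_{\bar u}(s)=-r$ with $r>1$. Let $\cT'$ be the derivative of $\cT_s$ at $\bar u$. In the supremum norm,
\[
\|(\cT')^k\|\le\sum_{n\in\mathbb Z}|m_{\bar u}(n^2s)|^k\lesssim r^k,\qquad k\ge1 .
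\]
Let $v_0=\epsilon\sin\vartheta$ and $\bar u+v_{k+1}=\cT_s(\bar u+v_k)$, so that $v_{k+1}=\cT'v_k+O(\|v_k\|_\infty^2)$. If $\epsilon r^k$ is small and $\|v_j\|_\infty\le2\epsilon r^j$ for $j<k$, then
\[
\|v_k-\epsilon(-r)^k\sin\vartheta\|_\infty\lesssim\sum_{j<k}r^{k-j}(\epsilon r^j)^2\lesssim(\epsilon r^k)^2 .
\]
By induction there is $\epsilon_0>0$ such that $\max v_k-\min v_k\ge\epsilon_0$ whenever $\epsilon=\epsilon_0r^{-k}$.

Let $\mathscr R$ be the set of smooth probability densities supported in a fixed large closed ball for which $\rho_0-\bar u$ vanishes to infinite order at $0$. It is a complete metric space in the $C^\infty$ topology. For $\rho_0\in\mathscr R$ put
\[
\osc_N(\rho_0)=\max_{k\le N}\ \sup\big\{|\rho^N_k(x)-\rho^N_k(x')|:\ |x-x'|\le2\pi\sqrt{h/s}\big\}.
\]
By \eqref{Lip}, the sets $\mathscr R_n=\bigcup_{N\ge n}\{\osc_N>\epsilon_0/2\}$ are open. We show that they are dense.

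The densities equal to $\bar u$ near $0$ are dense in $\mathscr R$: cut off $\rho_0-\bar u$ near $0$ and correct the mass elsewhere. Take such a density $\rho_0$. Choose $x_0\ne0$ and an even cutoff $\psi$, equal to $1$ near $0$, such that $\psi(\cdot-x_0)$ is supported in the interior of $\{\rho_0=\bar u\}$ and away from $0$. With $k_N=\lceil(\log N)^2\rceil$, let
\[
\rho_{0,N}(x)=\rho_0(x)+\epsilon_0r^{-k_N}\psi(x-x_0)\sin\big(\sqrt{s/h}\,(x-x_0)_1\big).
\]
Then $\rho_{0,N}\to\rho_0$ in $\mathscr R$, because $r^{-k_N}$ decays faster than any power of $h$. On a fixed ball around $x_0$, this density equals the periodic function $(\bar u+v_0)(\sqrt{s/h}\,(x-x_0)_1)$ with $\epsilon=\epsilon_0r^{-k_N}$. By \eqref{Lip}, after $k_N$ steps the two evolutions differ on the concentric ball of half the radius by at most $C^{k_N}\e^{-c_0/(k_Nh)}$, which tends to zero. Thus $\osc_N(\rho_{0,N})>\epsilon_0/2$ for large $N$, and $\mathscr R_n$ is dense.

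By Baire's theorem there is $\rho_0\in\bigcap_n\mathscr R_n$. The corresponding solution $\rho$ is in $C_b^\infty$, so the upper limit in (i) is at least $\epsilon_0/4$.
\end{proof}

We turn to (ii). Since $\theta(0)=0$, the mean value theorem gives $u_*\in(0,\bar u)$ with $\theta(u_*)>\theta_*$ and $\theta'(u_*)>0$. From $\beta'=a_0(1+\theta)$ we get $\beta''(u_*)>0$. A bar over a periodic function of $\vartheta$ denotes its mean.

\begin{lemma}[Oscillating states]\label{L41}
For $(u,\mu)$ near $(u_*,0)$ there are smooth functions $s(u,\mu)>0$ and $U(u,\mu,\vartheta)>0$, the latter $2\pi$-periodic in $\vartheta$, such that
\[
\cT_{s(u,\mu)}U=U(\cdot+\pi),\qquad \overline U=u,\qquad U(u,0,\cdot)=u .
\]
Moreover, $\overline{\beta(U)}>\beta(u)$ for $\mu\ne0$.
\end{lemma}

\begin{proof}
Let $s_*$ be the larger root of $m_{u_*}=-1$. Then $m_{u_*}'(s_*)>0$, and $|m_{u_*}(n^2s_*)|<1$ for $n\ge2$. Let $Z$ be the space of even continuous periodic functions orthogonal to $1$ and $\cos\vartheta$. For $z\in Z$ put $U=u+\mu(\cos\vartheta+z)$ and
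\[
G(u,\mu,s,z)=\mu^{-1}\big((\cT_sU)(\cdot+\pi)-U\big)\in\R\cos\vartheta\oplus Z .
\]
Since $\cT_su=u$, the map $G$ extends smoothly to $\mu=0$, and $G(u_*,0,s_*,0)=0$. At this point $\p_sG=-m_{u_*}'(s_*)\cos\vartheta$. The operator $\p_zG$ is a compact perturbation of minus the identity on $Z$, and it multiplies $\cos n\vartheta$ by $(-1)^nm_{u_*}(n^2s_*)-1\ne0$. So $\p_{(s,z)}G$ is invertible, and the implicit function theorem gives $s$ and $z$. The equation $U=(\cT_sU)(\cdot+\pi)$ shows that $U$ is smooth in all variables. For $\mu\neq0$ the function $U$ is not constant, and $\beta$ is strictly convex near $u_*$, so the last claim is Jensen's inequality.
\end{proof}

Choose $x_*\ne0$ with $\rho_0(x_*)=u_*$. Take a radial $\eta\in C_c^\infty(\R^d\setminus\{0\})$ with $\eta(x_*)\ne0$, and $\chi\in C_c^\infty$ supported close to $u_*$ with $\chi(u_*)\ne0$. For a small $\delta_0>0$ define two amplitudes and two nonlinearities:
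\[
\mu_i(t,x,u)=i\,\delta_0\,t\,\eta(x)\chi(u),\qquad
\beta_i(t,x,u)=\overline{\beta\big(U(u,\mu_i(t,x,u),\cdot)\big)},\qquad i=0,1 .
\]
Here $U(u,0,\cdot)=u$ for every $u$. The functions $\beta_i$ are smooth, $\beta_0=\beta$, and $\beta_1\ge\beta$ with strict inequality where $\mu_1\ne0$. We fix $\delta_0$ so small that $\p_u\beta_1$ is bounded above and below by positive constants. Consider
\begin{equation}\label{eff}
\p_t\rho=\Delta\big(c\,\beta_i(t,x,\rho)\big),\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
For $i=0$ this is \eqref{FPE}. For $i=1$ it is the wrong equation that the scheme will follow along a subsequence. We call $c\in\mathscr C^\alpha$ smooth if $c\in C_b^\infty$.

\begin{lemma}\label{L42}
There is an open set $\mathscr O\subset\mathscr C^\alpha$, containing every smooth $c$, with the following properties. For $c\in\mathscr O$ and $i=0,1$, equation \eqref{eff} has exactly one weakly continuous solution $\rho^{c,i}$ consisting of probability densities, and $\rho^{c,i}\in C^\alpha$. The functions
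\[
V^i(c)=\int|x|^2\rho^{c,i}_T(x)\,\dif x
\]
are continuous on $\mathscr O$, and $V^1>V^0$. For smooth $c$, $\rho^{c,i}$ is radial and belongs to $C_b^\infty$.
\end{lemma}

\begin{proof}
{\it Uniqueness.} We use the duality estimate of \cite{PS}. Let $\rho$ be a probability solution. Let $\rho^\epsilon$ and $v^\epsilon$ be spatial mollifications of $\rho$ and $c\beta_i(\rho)$, and $w^\epsilon=\int_0^tv^\epsilon$. Then $\rho^\epsilon=\rho_0^\epsilon+\Delta w^\epsilon$, and $v^\epsilon$ is comparable to $\rho^\epsilon$. Hence
\[
\int_0^T\!\!\int\rho^\epsilon v^\epsilon=\int_0^T\!\!\int\rho^\epsilon_0v^\epsilon-\tfrac12\|\nabla w^\epsilon_T\|_2^2\le C\|\rho_0\|_\infty ,
\]
so $\rho\in L^2([0,T]\times\R^d)$. For two such solutions, $w=\int_0^tc(\beta_i(\rho)-\beta_i(\rho'))$ satisfies $\Delta w=\rho-\rho'$ and
\[
\int_0^T\!\!\int c\,\big(\beta_i(\rho)-\beta_i(\rho')\big)(\rho-\rho')=-\tfrac12\|\nabla w_T\|_2^2\le0 .
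\]
Thus $\rho=\rho'$.

{\it Existence.} For smooth $c$ there is a solution in $C_b^\infty$. Put $w^i=\int_0^tc\beta_i(\rho)$, so that $\rho=\rho_0+\Delta w^i$ and
\[
\p_tw^i-c\,\beta_i(t,x,\rho_0+\Delta w^i)=0,\qquad w^i_0=0 .
\]
The left side is a $C^1$ map of $(c,w^i)\in\mathscr C^\alpha\times C^{2+\alpha}$ into $C^\alpha$. Its derivative in $w^i$ is $\p_t-c\,\p_u\beta_i\,\Delta$. By Schauder theory \cite[Theorem IV.5.1]{LSU}, this is an isomorphism from $\{w\in C^{2+\alpha}:w_0=0\}$ onto $C^\alpha$. The implicit function theorem gives solutions $\rho\in C^\alpha$ for all nearby $c$, depending continuously on $c$.

Such a $\rho$ solves the linear equation $\p_t\rho=\Delta(\tilde a\rho)$, where $\tilde a=c\int_0^1\p_u\beta_i(t,x,\sigma\rho)\,\dif\sigma$ is in $C^\alpha$ and bounded below. Bounded solutions of this equation are unique, so $\rho_t$ is the density of the diffusion with generator $\tilde a\Delta$ and initial law $\rho_0$. Its fourth moments are bounded locally uniformly in $c$, so $V^i$ is continuous. Radial symmetry follows from uniqueness.

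{\it The strict inequality.} For smooth $c$, the function $w=w^1-w^0$ satisfies
\[
\p_tw=\tilde k\,\Delta w+f,\qquad w_0=0,\qquad f=c\,(\beta_1-\beta_0)(t,x,\rho^{c,0})\ge0,
\]
with $\tilde k$ smooth and bounded above and below by positive constants. We have $f(t,x_*)>0$ for small $t>0$. The strong maximum principle gives $w_T>0$, so
\[
V^1(c)-V^0(c)=2d\int w_T\,\dif x>0 .
\]
By continuity this persists near $c$. Let $\mathscr O$ be the union of the resulting neighborhoods.
\end{proof}

Let $V_N(c)=\E|X^N_T|^2$ for the scheme with $a=ca_0I$. The next lemma is the main step.

\begin{lemma}\label{L43}
Let $c$ be smooth and $i\in\{0,1\}$. There are smooth $c^N\to c$ in $\mathscr C^\alpha$ such that $V_N(c^N)\to V^i(c)$.
\end{lemma}

\begin{proof}
{\it Step 1: a linear scheme.} Write $\eps=\sqrt h$, $\varrho=\rho^{c,i}$ and $\mu=\mu_i(t,x,\varrho)$. Define the following functions of $(t,x,\vartheta)$:
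\[
\hat U=U(\varrho,\mu,\vartheta),\qquad \hat a=c\,a_0(\hat U),\qquad M=\hat U/\varrho ,
\]
with $M=1$ where $\mu=0$. They belong to $C_b^\infty$ and do not depend on $\vartheta$ outside $\supp\eta$. Both $\hat a$ and $M$ are bounded below by a positive constant. We have $\overline M=1$, and $\bar a:=\overline{\hat aM}$ satisfies $\bar a\varrho=c\beta_i(t,x,\varrho)$. So $\varrho$ solves
\begin{equation}\label{lin}
\p_tf=\Delta(\bar af).
\end{equation}
Choose a smooth positive function $\xi(t,|x|)$ with $c\,\xi^2=s(\varrho,\mu)$ wherever $\mu\ne0$. Take a radial $\eta_1\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near $\supp\eta$, and define the phase
\[
\varphi(t,x)=\eta_1(x)\int_0^{|x|}\xi(t,r)\,\dif r .
\]
It is smooth, and $|\nabla\varphi|=\xi$ near $\supp\eta$. For $F(t,x,\vartheta)$ periodic in $\vartheta$, put
\[
[F]_k(x)=F\big(t_k,x,\varphi(t_k,x)/\eps+k\pi\big).
\]
Our linear scheme is $p_0=\rho_0$ and $p_{k+1}=\hat\cE_kp_k$, where
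\[
\hat\cE_kf(y)=\int g_{h[\hat a]_k(x)}(y-x)f(x)\,\dif x .
\]
We will prove that
\begin{equation}\label{hom}
\max_{k\le N}\|p_k-[\hat U]_k\|_\infty\lesssim\eps .
\end{equation}

{\it Step 2: expansion of one step.} Let $F\in C_b^\infty$ be periodic in $\vartheta$, and put $G(t,x,\vartheta;z)=g_{\hat a(t,x,\vartheta)}(z)F(t,x,\vartheta)$. The substitution $x=y+\eps z$ gives $\hat\cE_k[F]_k=[\cL_\eps F]_{k+1}$, where
\begin{align*}
\cL_\eps F(t,y,\vartheta)&=\int_{\R^d}G\big(t-\eps^2,\,y+\eps z,\,\vartheta-\pi+\omega;\,z\big)\,\dif z,\\
\omega&=\eps^{-1}\big(\varphi(t-\eps^2,y+\eps z)-\varphi(t,y)\big).
\end{align*}
The function $\omega$ is smooth in $\eps$ and equals $\nabla\varphi\cdot z$ at $\eps=0$. Its derivatives grow at most polynomially in $z$, while $G$ and its derivatives have Gaussian decay. By Taylor's formula,
\[
\cL_\eps F=\cL_0F+\eps\cL_1F+\eps^2\cL_2F+O(\eps^3)
\]
uniformly on $t\ge\eps^2$. The operators $\cL_j$ preserve $C_b^\infty$ and are local in $(t,y)$. Averaging over $\vartheta$ removes the shift $\omega-\pi$. Since $\int g_p=1$, $\int zg_p=0$ and $\int z\otimes z\,g_p=2pI$, we obtain
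\begin{equation}\label{means}
\overline{\cL_0F}=\overline F,\qquad \overline{\cL_1F}=0,\qquad \overline{\cL_2F}=-\p_t\overline F+\Delta\overline{\hat aF}.
\end{equation}
Near $\supp\eta$ we can integrate out the directions orthogonal to $\nabla\varphi$. Suppressing $(t,y)$, this gives
\begin{equation}\label{cell}
\cL_0F(\vartheta)=\int_\R g_{\xi^2\hat a(\vartheta')}(\vartheta-\pi-\vartheta')F(\vartheta')\,\dif\vartheta' .
\end{equation}
Where $\mu\ne0$, Lemma \ref{L41} and the choice of $\xi$ give $\cL_0M=M$. Where $\mu=0$ the same identity holds, because $M=1$ and $\hat a$ is constant in $\vartheta$.

{\it Step 3: correctors.} Let $f\in C_b^\infty$ solve \eqref{lin}, and put $F_0=fM$. We look for $F_1,F_2$ with
\[
(I-\cL_0)F_1=\cL_1F_0,\qquad (I-\cL_0)F_2=\cL_1F_1+\cL_2F_0 .
\]
By \eqref{means} and \eqref{lin}, both right sides have mean zero. Near $\supp\eta$, the operator \eqref{cell} preserves means and has a smooth, strictly positive kernel on the circle. It is therefore a strict $L^1$ contraction on functions of mean zero, and the equations have unique solutions of mean zero, smooth in all variables. Outside $\supp\eta$ the right sides do not depend on $\vartheta$, so they vanish, and we take $F_1=F_2=0$. The functions $f_k=[F_0+\eps F_1+\eps^2F_2]_k$ then satisfy
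\begin{equation}\label{approx}
\|\hat\cE_kf_k-f_{k+1}\|_\infty\lesssim\eps^3,\qquad \|f_k-[fM]_k\|_\infty\lesssim\eps .
\end{equation}

First apply this to the solution of \eqref{lin} with initial value $1$, which is bounded above and below by the maximum principle. For small $\eps$ we get $C^{-1}\le f_k\le C$ and $\hat\cE_kf_k\le(1+C\eps^3)f_{k+1}$. The operators $\hat\cE_k$ preserve positivity and $N\eps^3=T\eps$. Hence
\[
\|\hat\cE_{n-1}\cdots\hat\cE_k\|_{L^\infty\to L^\infty}\le C,\qquad 0\le k<n\le N .
\]
Now apply \eqref{approx} to $f=\varrho$. Since $\mu=0$ at $t=0$, we have $[\hat U]_0=\rho_0$. Summing the $N$ one-step errors yields \eqref{hom}.

{\it Step 4: return to the nonlinear scheme.} The functions $p_k$ are radial. Define
\[
d_k=c(t_k,\cdot)\Big(\frac{a_0([\hat U]_k)}{a_0(p_k)}-1\Big),\qquad
c^N(t,x)=c(t,x)+\sum_{k=0}^{N}\zeta(t/h-k)\,d_k(x),
\]
where $\zeta\in C_c^\infty(-\frac12,\frac12)$ and $\zeta(0)=1$. Then $c^N(t_k,\cdot)\,a_0(p_k)=[\hat a]_k$. By induction on $k$, the nonlinear scheme with $a=c^Na_0I$ has exactly the densities $p_k$.

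By \eqref{hom}, $\|d_k\|_\infty\lesssim\eps$ and the $p_k$ are uniformly bounded. Differentiating the Gaussian kernel in $\hat\cE_{k-1}$ gives $\|\nabla^np_k\|_\infty\lesssim\eps^{-n}$, and $[\hat U]_k$ obeys the same bound. Thus $\|\nabla^nd_k\|_\infty\lesssim\eps^{-n}$. By interpolation, the $\alpha$-H\"older seminorm of $d_k$ is at most
\[
C\|d_k\|_\infty^{1-\alpha/n}\|\nabla^nd_k\|_\infty^{\alpha/n}\lesssim\eps^{1-\alpha-\alpha/n},
\]
which tends to zero once $n$ is fixed large enough. The $\frac\alpha2$-H\"older seminorm of $c^N-c$ in time is $O(\eps^{1-\alpha})$. Hence $c^N\to c$ in $\mathscr C^\alpha$.

Finally, $\hat U-\varrho$ has mean zero in $\vartheta$ and is supported where $\nabla\varphi\ne0$. So $[\hat U]_N\to\varrho_T$ weakly, and by \eqref{hom} the same holds for $p_N$. The fourth moments of $p_N$ are bounded, since $\hat a$ is bounded. Therefore $V_N(c^N)\to V^i(c)$.
\end{proof}

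\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(ii)}]
Let $c\in\mathscr O$. The diffusion with generator $c\,a_0(\rho^{c,0})\Delta$ and initial law $\rho_0$ is a weak solution of \eqref{SDE}. By Lemma \ref{L42}, every weak solution has marginals $\rho^{c,0}$. It therefore solves the same well posed martingale problem \cite[Theorem 7.2.1]{SV}. So uniqueness in law holds, and $\E|X_T|^2=V^0(c)$.

By \eqref{Lip}, each $V_N$ is continuous on $\mathscr C^\alpha$. Hence the sets
\[
\mathscr O_{n,i}=\big\{c\in\mathscr O:\ |V_N(c)-V^i(c)|<1/n\ \text{ for some }N\ge n\big\}
\]
are open. By Lemma \ref{L43} and the continuity of $V^i$, their closures contain every smooth $c$, so they are dense. By Baire's theorem, $\bigcap_{n,i}\mathscr O_{n,i}$ is a dense $G_\delta$ subset of $\mathscr C^\alpha$. For $c$ in this set, both $V^0(c)$ and $V^1(c)>V^0(c)$ are limit points of $V_N(c)$, which proves \eqref{var}. Since $\sup_N\E|X^N_T|^4<\infty$, convergence of $X^N_T$ in law would imply convergence of $V_N(c)$. So $X^N_T$ does not converge in law.
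\end{proof}

\end{document}
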